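\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}

\title{Coarse Hamilton cycles in vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a coarse analogue of Lov\'asz's conjecture: the finite connected vertex-transitive graphs are asymptotically hamiltonian. In particular, each of them contains a cycle that passes within an absolutely bounded distance of every vertex. This solves two problems of Georgakopoulos.
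\end{abstract}

\section{Introduction}

A Hamilton cycle is a closed walk with two properties: it visits every vertex, and it visits no vertex twice. Whether symmetry alone guarantees such a walk is an old question. Lov\'asz~\cite{Lovasz} asked if every finite connected vertex-transitive graph has a Hamilton path, and a folklore conjecture asserts that every finite connected Cayley graph on at least three vertices has a Hamilton cycle. One way to approach these questions is to look for long cycles. Babai~\cite{Babai} found cycles of length $\sqrt{3n}$ in such graphs of order~$n$, and his bound has been improved repeatedly, see for instance~\cite{NSTW}. A long cycle, however, may still keep far away from large parts of the graph.

Coarse graph theory~\cite{GP} studies those properties of graphs that are invariant under quasi-isometries. In this setting Georgakopoulos~\cite{Geo} recently gave a meaning to both properties of a Hamilton cycle. A cycle $C$ in a graph $G$ is \emph{$R$-dense} if every vertex of $G$ has distance at most $R$ from~$C$. It is \emph{$(d,D)$-injective} if any two of its vertices at distance at most $d$ are joined by a subpath of $C$ of diameter at most~$D$. All distances are measured in~$G$, and a single vertex counts as a cycle. A family of finite graphs is \emph{asymptotically hamiltonian} if for every $d$ there are $D$ and $R$ such that each of its members contains an $R$-dense $(d,D)$-injective cycle.

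Georgakopoulos proved that this property is invariant under quasi-isometries, that the square grids have it, and that it passes to Cartesian products. He then posed two coarse versions of the conjecture above \cite[Problems 1.2 and~1.3]{Geo}. Is there an $R$ such that every finite connected Cayley graph has an $R$-dense cycle? Is the family of all these graphs even asymptotically hamiltonian? He asked the same for vertex-transitive graphs. We answer these questions in the affirmative.

\begin{THM}\label{thm:main}
For every $d\in\N$ there is a $D\in\N$ such that every finite connected vertex-transitive graph contains a $D$-dense $(d,D)$-injective cycle.
\end{THM}

Note that $D$ does not depend on the degree of the graph. If the cycle in Theorem~\ref{thm:main} is a single vertex, then the graph has diameter at most $D$ and all its cycles are $D$-dense. Thus we obtain:

\begin{COR}\label{cor:weak}
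There is an $R\in\N$ such that every finite connected vertex-transitive graph on at least three vertices contains an $R$-dense cycle of length at least three.
\end{COR}

In a grid one can build the desired cycle by merging many short ones. In a graph of large girth there are no short cycles to start from, and a global argument is needed. We therefore give two different constructions, and choose between them according to how fast the balls in the graph grow.

The first construction rests on Chv\'atal's toughness conjecture~\cite{Chvatal}. Recall that a graph $\Gamma$ is \emph{$t$-tough} if $\Gamma-S$ has at most $|S|/t$ components whenever it is disconnected.

\begin{THM}[\cite{Tough}]\label{thm:chvatal}
There is a $t\ge1$ such that every finite $t$-tough graph on at least three vertices has a Hamilton cycle.
\end{THM}

The proof of Theorem~\ref{thm:chvatal} is very recent and has so far appeared as a preprint. We use it exactly once, as a black box. Vertex-transitive graphs may be bipartite, so it cannot be applied to them directly. In Section~\ref{sec:tough} we prove a lemma that produces tough minors, and in Section~\ref{sec:fast} we show that every graph of fast growth contains an instance of this lemma in which disjoint edges are represented by paths far apart. The main difficulty is that these paths have to be sparse locally and still cross every cut many times. We overcome it with a matroid theorem of Aharoni and Berger~\cite{AB}.

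This approach cannot work for a toroidal grid, which has no large minor of high toughness. For graphs of slow growth we pass to a scaling limit instead. That limit is either a line, or it has no local cut points. In Section~\ref{sec:merge} we show that in the latter case nearby cycles can be merged without losing injectivity. We apply this in Section~\ref{sec:slow}, where we also complete the proof of Theorem~\ref{thm:main}. Since this part uses compactness, we obtain no explicit bound on~$D$.

\section{Terminology and basic facts}\label{sec:terminology}

Throughout, $G=(V,E)$ is a finite connected vertex-transitive graph. For a vertex or a set of vertices $A$ we write $B(A,r)$ for the set of vertices at distance at most $r$ from~$A$. The set $A$ is \emph{$r$-dense} if $B(A,r)=V$. The size of the ball $B(v,r)$ does not depend on~$v$, and we denote it by~$\beta(r)$. We write $\partial A$ for the set of vertices in $A$ with a neighbour outside~$A$.

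It will be convenient to construct our cycles from larger pieces. A \emph{necklace} is a cyclic sequence of at least four connected vertex sets, its \emph{beads}, in which consecutive beads intersect. It is \emph{$d$-separated} if any two beads that are not consecutive have distance greater than~$d$. It is \emph{$R$-dense} if the union of its beads is.

\begin{LEM}\label{lem:necklace}
If $G$ has an $R$-dense $d$-separated necklace whose beads have diameter at most~$w$, then $G$ has an $(R+w)$-dense $(d,2w)$-injective cycle.
\end{LEM}

\begin{proof}
Let $A_1,\dots,A_m$ be the beads. Choose vertices $x_i\in A_i\cap A_{i+1}$ and $x_{i-1}$--$x_i$ paths $P_i$ in $A_i$, with indices modulo~$m$, so that the total length of these paths is minimum. Then $P_i$ and $P_{i+1}$ meet only in~$x_i$, while paths that are not consecutive are disjoint. So the $P_i$ form a cycle, which meets every bead. Any two of its vertices at distance at most $d$ lie in some $P_i\cup P_{i+1}$.
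\end{proof}

A \emph{$\rho$-step} from a vertex $u$ is the random path obtained by choosing $v\in B(u,\rho)$ uniformly, and then a shortest $u$--$v$ path uniformly. The next two lemmas are standard averaging arguments, compare~\cite{CSC}.

\begin{LEM}\label{lem:step}
For every $Y\subseteq V$ we have $\sum_{u\in V}\Pr(\text{the $\rho$-step from $u$ meets }Y)\le(\rho+1)|Y|$.
\end{LEM}

\begin{proof}
It suffices to consider $Y=\{y\}$. By vertex-transitivity the sum does not depend on~$y$. Its total over all $y$ is at most $(\rho+1)|V|$.
\end{proof}

\begin{LEM}\label{lem:iso}
Let $L\ge1$ be an integer, and let $A\subseteq V$ satisfy $\beta(L)/4\le|A|\le|V|/2$. Then $|\partial A|\ge\beta(L)/(36L)$.
\end{LEM}

\begin{proof}
Let $q=\lceil2|A|/\beta(L)\rceil\le6|A|/\beta(L)$ and $\rho=3Lq-1$. A ball of radius $\rho$ either equals~$V$ or contains $q$ disjoint balls of radius~$L$, centred on a shortest path. In both cases $\beta(\rho)\ge2|A|$. Hence the $\rho$-step from any $u\in A$ meets $\partial A$ with probability at least~$1/2$, and Lemma~\ref{lem:step} gives $|A|/2\le3Lq\,|\partial A|$.
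\end{proof}

We shall use Chernoff's bounds freely, and the local lemma in the following form.

\begin{LEM}\label{lem:lll}
Consider finitely many events, where each event $F$ is determined by $n_F\ge1$ variables from a family of independent random variables. Let $0<\gamma\le1$. Suppose that, for every variable, the sum of $e^{\gamma n_F}\Pr(F)$ over the events $F$ involving it is at most~$\gamma/2$. Then with positive probability none of the events occurs.
\end{LEM}

\begin{proof}
Put $x_F=e^{\gamma n_F}\Pr(F)\le1/2$. The product of $1-x_{F'}\ge e^{-2x_{F'}}$ over all $F'$ sharing a variable with $F$ is at least $e^{-\gamma n_F}$. So the general local lemma \cite[Chapter~5]{AS} applies.
\end{proof}

A first consequence is the following variant of a discrepancy bound of Harvey~\cite{Harvey}, whose stratification argument we follow.

\begin{LEM}\label{lem:colour}
For every $K\in\N$ there is an $\eta>0$ with the following property. Let $X$ be a finite set and $\kappa\colon X^2\to[0,\eta]$ a symmetric matrix whose rows sum to~$1$. Then $X$ has a partition $X_1,\dots,X_K$ such that $\sum_{y\in X_j}\kappa(x,y)\ge1/(8K)$ for all $x$ and~$j$.
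\end{LEM}

\begin{proof}
Let $\eta=2^{-i_0}$ with $i_0$ large. For $x\in X$ and $i\ge i_0$ let $N(x,i)$ be the set of all $y$ with $2^{-i-1}<\kappa(x,y)\le2^{-i}$, and call this set \emph{big} if it has at least $2^{i/2}$ elements. Assign the elements of $X$ to the $K$ classes independently and uniformly. For a big set~$N$, the probability that some class receives fewer than $|N|/(2K)$ of its elements is at most $Ke^{-|N|/(8K)}$. Every $y$ lies in $N(x,i)$ for fewer than $2^{i+1}$ elements~$x$, and
\[
\sum_{i\ge i_0}2^{i+1}K\exp\bigl(-2^{i/2}/(16K)\bigr)\le1/(32K).
\]
By Lemma~\ref{lem:lll} with $\gamma=1/(16K)$ we can avoid all these events. Then every class receives at least a $1/(4K)$ fraction of the weight of every big set. The other sets in the row of $x$ have total weight at most $\sum_{i\ge i_0}2^{-i/2}\le1/2$.
\end{proof}

Finally, we need a way to choose a base of a matroid while avoiding conflicts between its elements.

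\begin{THM}[Aharoni and Berger~\cite{AB}]\label{thm:AB}
Let $M$ be a matroid on a finite set~$U$, and let $H$ be a graph with vertex set~$U$. Suppose that no base of $M$ is an independent set of~$H$. Then there are a flat $F$ with $k:=\rk U-\rk F\ge1$ and a set $\cD\subseteq U$ of size at most $2k$ such that every element of $U\sm F$ has a neighbour in~$\cD$.
\end{THM}

This is \cite[Theorem~4.5]{AB} applied to the independence complex of~$H$, combined with the standard fact that the connectivity parameter of an independence complex is at least half the total domination number of the graph; see \cite{AB,Meshulam}.

\section{The tough minor lemma}\label{sec:tough}

A graph can fail to be tough because a small set of vertices leaves many large components, or because it leaves many small ones. In this section we show that, in a roughly regular graph of large degree, the second obstruction can be removed by contracting stars. As in the work of Bilu and Linial~\cite{BL}, we apply the local lemma with one event for every connected set.

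\begin{LEM}[Tough minor lemma]\label{lem:tough}
For all $a,t\ge1$ the following holds for every sufficiently large~$K$. Let $\Gamma$ be a finite graph such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item all degrees of $\Gamma$ lie between $K/a$ and $aK$;
\item for every $S\subseteq V(\Gamma)$, at most $1+a|S|/\sqrt K$ components of $\Gamma-S$ have $\sqrt K$ or more vertices.
\end{enumerate}
Then $\Gamma$ has a spanning forest of stars whose contraction leaves a $t$-tough graph on at least four vertices.
\end{LEM}

\begin{proof}
Put $p=K^{-1/4}$ and $\tau=1/(208ta^3)$. There is a set $Z$ of vertices, which we call \emph{hubs}, such that every vertex $v$ has between $p\deg(v)/2$ and $2p\deg(v)$ neighbours in~$Z$. Indeed, if we make every vertex a hub independently with probability~$p$, then this fails at a given vertex with probability at most $2e^{-pK/(8a)}$, and Lemma~\ref{lem:lll} applies with $\gamma=1/(aK)$. In particular there are at least four hubs.

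Now let every vertex outside $Z$ choose one of its neighbours in~$Z$, uniformly and independently. This defines a spanning forest of stars centred at the hubs. For $I\subseteq Z$, call a vertex outside $Z$ \emph{heavy for $I$} if it has at least $\tau pK$ neighbours in~$I$. Such a vertex chooses a hub in $I$ with probability at least $\tau/(2a)$. We claim that with positive probability both of the following hold:
\begin{enumerate}[label=(\alph*)]
\item every star has at most $13a^2/p$ vertices;
\item if $I\subseteq Z$ is non-empty and at least $\tau|I|/p$ vertices are heavy for~$I$, then one of these chooses a hub in~$I$.
\end{enumerate}

It suffices to ensure (b) for sets $I$ that are connected in the square $\Gamma^2$ of~$\Gamma$. Indeed, every vertex that is heavy for $I$ is heavy for one of the components of $\Gamma^2[I]$, so a violation by $I$ yields a violation by one of these.

A given hub is chosen by at most $2a^2/p$ vertices in expectation, so its star violates (a) with probability at most $2^{-12a^2/p}$. A given set $I$ violates (b) with probability at most $\exp(-\tau^2|I|/(2ap))$. Thus for every connected set $I$ of $\ell$ hubs we have to avoid an event of probability at most $\exp(-c\ell K^{1/4})$, where $c>0$ depends only on $a$ and~$t$. This event is determined by the choices of the at most $aK\ell$ neighbours of~$I$. Every vertex is a neighbour of at most $aK(ea^2K^2)^\ell$ connected sets of size~$\ell$. For large $K$ our claim therefore follows from Lemma~\ref{lem:lll}, again with $\gamma=1/(aK)$.

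Fix a forest satisfying (a) and (b), and let $S$ be the union of $\sigma$ of its stars. Every component of $\Gamma-S$ is a union of stars. By (a) and (ii), the number of components with at least $\sqrt K$ vertices is at most $1+13a^3K^{-1/4}\sigma\le1+\sigma/(4t)$.

Suppose that there are more than $\sigma/(4t)$ other components, and let $I$ consist of one hub from each of them. Then $|S|\le52ta^2|I|/p$. Every $x\in I$ has at least $(1-2p)\deg(x)-\sqrt K\ge K/(2a)$ neighbours in $S\sm Z$. The vertices of $S\sm Z$ that are not heavy for $I$ receive at most $\tau pK|S|\le K|I|/(4a)$ edges from~$I$, so the heavy ones receive at least $K|I|/(4a)$. Each of these has at most $2paK$ neighbours in~$Z$. Hence at least $|I|/(8a^2p)\ge\tau|I|/p$ vertices are heavy for~$I$. But a heavy vertex has neighbours in two components of $\Gamma-S$. It therefore lies in~$S$, and so does the hub it chose. This contradicts~(b).

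Consequently $\Gamma-S$ has at most $1+\sigma/(2t)$ components. If it has at least two, then it has at most $\sigma/t$.
\end{proof}

\section{Application of the tough minor lemma}\label{sec:fast}

Given an integer $s\ge1$, put $r_i=s^{i+3}$ for $0\le i\le4$. We say that $G$ \emph{grows fast at scale~$s$} if
\begin{equation}\label{eq:fast}
\beta(r_{i+1})\ge s^{15}\beta(4r_i)\qquad\text{for }0\le i\le3.
\end{equation}
Note that $s^{15}=sr_4^2$. The aim of this section is to prove the following.

\begin{PROP}\label{prop:fast}
For every $d\ge1$ and every sufficiently large~$s$, every finite connected vertex-transitive graph that grows fast at scale $s$ has a $9s^7$-dense $d$-separated necklace whose beads have diameter at most~$4s^7$.
\end{PROP}

Let $t$ be as in Theorem~\ref{thm:chvatal}, and let $K\ge64$ be an integer for which Lemma~\ref{lem:tough} holds with $a=800$. For the rest of this section $s$ is large in terms of $d$ and~$K$, and $G$ grows fast at scale~$s$. In particular $G$ has diameter greater than~$4r_3$.

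\subsection{Centres and arms}

Let $X$ be a maximal set of vertices with pairwise distances greater than~$10r_2$. Then $X$ is $10r_2$-dense. We call its elements \emph{centres}, and we call $B(x,r_1)$ the \emph{zone} of the centre~$x$. The centres will be the vertices of the graph to which we apply Lemma~\ref{lem:tough}.

For $\rho\in\{r_3,r_4\}$, the \emph{$\rho$-arm} from a centre $x$ is the following random walk. It first runs along a shortest path from $x$ to a uniformly chosen vertex of the zone of~$x$, then takes an $r_2$-step, and then a $\rho$-step. We call every possible outcome an arm, too. An arm is \emph{blocked} by a set $Q\subseteq V$ if its $r_2$-step meets $B(Q,3r_0)$ or its $\rho$-step meets $B(Q,4r_1)$.

\begin{LEM}\label{lem:blocked}
For every $Q\subseteq V$ and $\rho\in\{r_3,r_4\}$ we have
\[
\sum_{x\in X}\Pr(\text{the $\rho$-arm from $x$ is blocked by }Q)\le\frac{4|Q|}{sr_4}.
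\]
\end{LEM}

\begin{proof}
The $r_2$-step starts at any given vertex with probability at most $1/\beta(r_1)$, and the $\rho$-step does so with probability at most $1/\beta(r_2)$. Both start in $B(x,2r_2)$, and these balls are disjoint for distinct centres. By Lemma~\ref{lem:step} the sum is thus at most
\[
(r_4+1)\,|Q|\left(\frac{\beta(3r_0)}{\beta(r_1)}+\frac{\beta(4r_1)}{\beta(r_2)}\right),
\]
and the assertion follows from~\eqref{eq:fast}.
\end{proof}

We shall join centres by pairs of arms that end in the same vertex. Let $p_x(v)$ be the probability that the $r_3$-arm from $x$ ends in~$v$, and let $\mu(v)=\sum_{x\in X}p_x(v)$. To every ordered pair $(P,P')$ of $r_3$-arms with a common last vertex $v$ we give the \emph{weight} $\Pr(P)\Pr(P')/\mu(v)$. The pairs with a given first member $P$ have total weight $\Pr(P)$, and likewise for the second member. The pairs of an arm from $x$ and an arm from $y$ have total weight
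\[
\kappa(x,y)=\sum_{v\in V}\frac{p_x(v)p_y(v)}{\mu(v)}.
\]

\begin{LEM}\label{lem:classes}
There is a partition of $X$ into \emph{classes} $X_1,\dots,X_K$ with $\sum_{y\in X_j}\kappa(x,y)\ge1/(8K)$ for all $x$ and~$j$. Every class is $3r_3$-dense.
\end{LEM}

\begin{proof}
We have $p_x(v)\le1/\beta(r_3)$, with equality if $\dist(x,v)\le r_3-2r_2$. For every $v$ there are at least $s/42$ such centres~$x$: follow a shortest path from $v$ up to distance $r_3/2$, and pick a nearest centre for every $(21r_2)$-th vertex. Hence $\mu(v)>0$ and $\kappa(x,y)\le42/s$. The matrix $\kappa$ is symmetric and its rows sum to~$1$, so Lemma~\ref{lem:colour} gives the partition. Since $\kappa(x,y)>0$ implies $\dist(x,y)\le2r_3+4r_2$, every class is $(2r_3+14r_2)$-dense.
\end{proof}

\subsection{Choosing compatible walks}

We now want to connect every class by a tree, and every centre to every other class. A \emph{candidate} is a walk of length less than $3r_4$ from a centre $x$ to a centre $y\ne x$, together with labels as follows. If $x$ and $y$ lie in the same class, it is a \emph{tree candidate} and carries at each of its two ends a label from $\{1,\dots,64\}$. Otherwise it is a \emph{cross candidate} and carries at $y$ a label from $\{1,\dots,64K\}$. Two distinct candidates \emph{conflict} if one of the following holds:
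\begin{enumerate}[label=(C\arabic*)]
\item they contain vertices $u$ and $u'$, respectively, which lie in no zone and have distance at most~$3r_0$;
\item some centre that is an end of neither of them has distance at most $2r_1$ from both;
\item they are of the same kind and carry the same label at the same centre.
\end{enumerate}
The only purpose of the labels is to bound degrees.

\begin{LEM}\label{lem:select}
There is a set of candidates, no two of which conflict, that consists of
\begin{itemize}
\item for every class $X_i$, tree candidates that form the edges of a spanning tree $T_i$ on~$X_i$;
\item for every centre $x$ and every class $X_j\not\ni x$, one cross candidate from $x$ to~$X_j$.
\end{itemize}
\end{LEM}

\begin{proof}
Since the classes are $3r_3$-dense, the tree candidates of every class form a connected multigraph, and there are cross candidates for every pair $(x,j)$ as above. Let $M$ be the direct sum of the cycle matroids of these multigraphs and of one uniform matroid of rank one for every pair $(x,j)$. We are looking for a base of $M$ without conflicts.

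Suppose there is none, and let $F$, $k$ and $\cD$ be given by Theorem~\ref{thm:AB}. The components of $F$ partition every class into \emph{parts}; let $K+k_1$ be the total number of parts. Call a pair $(x,j)$ \emph{open} if its candidates do not lie in~$F$, and let $k_2$ be the number of open pairs. Then $k=k_1+k_2$. Every tree candidate between distinct parts, and every cross candidate of an open pair, conflicts with a member of~$\cD$.

Let $Q$ be the set of all vertices of the walks in~$\cD$, so that $|Q|\le6kr_4$. From now on `blocked' means blocked by~$Q$. By Lemma~\ref{lem:blocked},
\begin{equation}\label{eq:blocked}
\sum_{x\in X}\Pr(\text{the $\rho$-arm from $x$ is blocked})\le24k/s .
\end{equation}
Call a walk starting at a centre \emph{safe} if it is an unblocked arm or avoids $B(Q,4r_1)$. Two safe walks with a common last vertex combine to a walk that satisfies neither (C1) nor (C2) with any member of~$\cD$. For (C1), note that an arm starts with a path inside a zone. For (C2), note that an arm from $x$ stays in $B(x,2r_2)$ until its $\rho$-step begins, and this ball has distance greater than $2r_1$ from every other centre.

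\medskip\noindent\textit{Case 1: $k_2\ge k/2$.}
Call a centre \emph{full} if all $64K$ labels occur at it on cross candidates in~$\cD$. At most $k/(32K)$ centres are full. Consider the pairs of $r_3$-arms with a common last vertex, the first from some $x$ and the second from some $y\in X_j$, where $(x,j)$ is open. By Lemma~\ref{lem:classes} their total weight is at least $k/(16K)$. Those in which $y$ is full have weight at most $k/(32K)$, and by~\eqref{eq:blocked} those with a blocked arm have weight at most $48k/s$. As $s$ is large, some pair remains. With a label not used at $y$ it forms a cross candidate of an open pair that conflicts with no member of~$\cD$, a contradiction.

\medskip\noindent\textit{Case 2: $k_1\ge k/2$.}
This time call a centre \emph{full} if all $64$ labels occur at it on tree candidates in~$\cD$. At most $k/16$ centres are full, and they all lie in~$Q$. By the choice of~$\cD$,
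\begin{equation}\label{eq:same}
\parbox{0.85\textwidth}{\itshape two centres of the same class that are not full, and that send safe walks of length at most $r_4+2r_2$ to a common vertex, lie in the same part.}
\end{equation}
Pick a representative from every part. Call it \emph{good} if it is not full and its $r_4$-arm is blocked with probability at most~$1/2$. By~\eqref{eq:blocked}, at most $k/16+48k/s$ representatives are not good.

Let us bound the number of good representatives in a fixed class~$X_i$. Put $N=\beta(r_4)$ and $Y=B(Q,4r_3)$. For every vertex $v$ fix a nearest centre in~$X_i$, and colour $v$ with the part containing that centre. If $v\notin Y$, then $B(v,3r_3+1)$ avoids $B(Q,4r_1)$. This ball contains the shortest paths from $v$ and from its neighbours to their chosen centres, so by~\eqref{eq:same} all neighbours of $v$ have the same colour as~$v$. Hence $\partial A\subseteq Y$ for every colour class~$A$.

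For a good representative $x\in X_i$ let $A_x$ be the set of last vertices of its unblocked $r_4$-arms. An $r_4$-arm ends in any given vertex with probability at most $1/N$, so $|A_x|\ge N/2$. By~\eqref{eq:same} the sets $A_x$ are disjoint, and every vertex of $A_x\sm Y$ is coloured with the part of~$x$. At most $4|Y|/N$ of the sets $A_x$ have $N/4$ or more vertices in~$Y$. Each of the other good representatives has a colour class of size at least~$N/4$. At most one of these colour classes has more than $|V|/2$ vertices, and by Lemma~\ref{lem:iso} each of the rest contains at least $N/(36r_4)$ vertices of~$Y$. So the number of good representatives in $X_i$ is at most
\[
1+\frac{40r_4|Y|}{N}\le1+\frac{240kr_4^2\,\beta(4r_3)}{\beta(r_4)}\le1+\frac{240k}{s}.
\]
Summing over all classes, we find that $K+k/2\le K+240Kk/s+k/16+48k/s$. This is false for large~$s$.
\end{proof}

\subsection{From walks to a necklace}

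Fix a set of candidates as in Lemma~\ref{lem:select}, and call its members \emph{chosen}. A chosen walk may pass through zones other than those of its ends, and we shall subdivide it there. A \emph{link} between distinct centres $x$ and $y$ is a walk from the zone of $x$ to the zone of $y$ whose inner vertices lie in no zone. Since zones have distance greater than $8r_2$, every link has inner vertices. A \emph{route} is a sequence of distinct centres, together with a link between every two successive ones.

\begin{LEM}\label{lem:routes}
Every chosen walk can be assigned a route with the same ends so that
\begin{enumerate}[label=\textup{(\roman*)}]
\item all inner vertices of the links of a route have distance at most $r_0$ from its walk;
\item every centre is an inner centre of at most one route;
\item if two links of these routes join disjoint pairs of centres, then their sets of inner vertices have distance greater than~$2d$.
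\end{enumerate}
\end{LEM}

\begin{proof}
Let $W$ be a chosen walk, and let $O$ be the set of its vertices that lie in no zone. An \emph{$h$-route} is a route between the ends of $W$ with at most $s^2-h$ links, all of whose inner vertices lie in $B(O,2dh)$. As $W$ has length less than $3s^2r_2$, its subwalks between zones contain a $0$-route. We assign to $W$ an $h$-route with $h$ maximum. Since $2dh\le2ds^2\le r_0$, the inner vertices of its links lie in $B(O,r_0)$, which gives~(i). Its centres have distance at most $2r_1$ from~$W$, so (ii) holds because (C2) never occurs. For links of different routes, (iii) holds because (C1) never occurs.

Suppose that (iii) fails for two links of the same route. Then at least one other link lies between them. Follow the first of the two links, cross over to the second by a path of length at most~$2d$ between inner vertices, and follow the second to its end. The short path meets at most one zone, so we can replace at least three links by at most two. After removing any repetition of a centre we obtain an $(h+1)$-route, contrary to the choice of~$h$.
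\end{proof}

Let $\Gamma$ be the graph on $X$ in which two centres are adjacent if they are successive on one of these routes. Thus every route is a path in~$\Gamma$.

\begin{LEM}\label{lem:Gamma}
The graph $\Gamma$ satisfies the assumptions of Lemma~\ref{lem:tough} with $a=800$.
\end{LEM}

\begin{proof}
By (C3) and Lemma~\ref{lem:routes}(ii), every centre lies on at most $65$ routes of tree candidates, and on at most $65+(K-1)+64K\le66K$ routes in total. So its degree is at most $66K+1$. On the other hand, every centre $x$ is the first vertex of $K-1$ routes that end in distinct classes. A neighbour of $x$ can be the second vertex of at most two of them, once as last vertex and once as inner vertex. Hence $x$ has degree at least $(K-1)/2$.

Now let $S\subseteq X$. At most one component of $\Gamma-S$ contains more than $K/2$ entire classes. Every other component $C$ either splits at least $K/4$ classes, in that it meets but does not contain them, or is disjoint from at least $K/4$ classes.

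If $C$ splits~$X_i$, then some edge of $T_i$ has exactly one end in~$C$, and the route of this edge meets~$S$. Every route arises in this way for at most two components. So there are at most $2\cdot65|S|/(K/4)=520|S|/K$ components of the first kind. If $C$ is of the second kind, then every vertex of $C$ is the first vertex of at least $K/4$ routes that leave $C$ and hence meet~$S$. So these components have at most $66K|S|/(K/4)=264|S|$ vertices in total. Altogether, at most $1+520|S|/K+264|S|/\sqrt K$ components have $\sqrt K$ or more vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fast}]
By Lemmas~\ref{lem:Gamma} and~\ref{lem:tough}, contracting a suitable spanning forest of stars in $\Gamma$ leaves a $t$-tough graph on at least four vertices. By Theorem~\ref{thm:chvatal} this graph has a Hamilton cycle. Hence $\Gamma$ has a cycle $C$ of length at least four that meets every star.

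For every edge $xy$ of $C$ take a link between $x$ and $y$ from one of our routes, and add shortest paths from its ends to $x$ and to~$y$, respectively. We call these two paths \emph{spokes}; they have length $r_1$ and lie in the zones of $x$ and~$y$. The vertex sets obtained in this way form a necklace. By Lemma~\ref{lem:routes}(i) its beads have diameter at most~$4r_4$, and centres adjacent in $\Gamma$ have distance at most $4r_4$ in~$G$. Every centre has distance at most two from $C$ in~$\Gamma$, so the necklace is $9r_4$-dense.

Suppose that vertices $u$ and $u'$ of two non-consecutive beads have distance at most~$d$. These beads belong to disjoint edges of~$C$, so $u$ and $u'$ cannot both lie on spokes. Say $u'$ is an inner vertex of its link, and thus lies in no zone. If $u$ lies on a spoke in the zone of~$x$, then $\dist(x,u)>r_1-d$, so $u$ has distance at most $d$ from an inner vertex of its own link. In either case the two links have inner vertices at distance at most~$2d$, which contradicts Lemma~\ref{lem:routes}(iii).
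\end{proof}

\section{The merging lemma}\label{sec:merge}

We now turn to graphs that do not grow fast. In these we shall start from many small necklaces and merge them one at a time. The room needed for a single merge will be found in a scaling limit.

\subsection{Scaling limits}

We refer to~\cite{BBI} for pointed Gromov--Hausdorff convergence. As our graphs are vertex-transitive, the choice of base points is immaterial. The following choice of scale goes back to Gromov's work on groups of polynomial growth~\cite{Gromov}.

\begin{LEM}\label{lem:scale}
Let $s_n\to\infty$, and let $G_n$ be finite connected vertex-transitive graphs such that $G_n$ does not grow fast at scale~$s_n$. Then there are integers $\ell_n\le s_n^7$ with $\ell_n\to\infty$ such that a subsequence of $(G_n,\dist/\ell_n)$ converges to a proper metric space.
\end{LEM}

\begin{proof}
Write $s=s_n$, which we may assume to be at least~$4$. Let $i$ violate~\eqref{eq:fast} in~$G_n$, and put $r=4r_i$. Among all integers $j\ge0$ with $2^j\le s/4$, let $j_n$ minimise $2^{-16j}\beta(2^jr)$, and put $\ell_n=2^{j_n}r$. The largest admissible $j$ shows that the minimum is at most $(8/s)^{16}s^{15}\beta(r)$. It is also at least $2^{-16j_n}\beta(r)$, so $j_n\to\infty$.

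By minimality, $\beta(\ell_n)\le2^{16j}\beta(\ell_n/2^j)$ for $1\le j\le j_n$. Hence every ball of radius $\ell_n/2$ is covered by $2^{16j}$ balls of radius $2\ell_n/2^j$. Since distances in graphs are realised by paths, iterating these covers bounds the covering numbers of larger balls too. Gromov's compactness theorem now yields the subsequence.
\end{proof}

For the remainder of this section, let $G_n$ be finite connected vertex-transitive graphs and $\ell_n\to\infty$ such that $(G_n,\dist/\ell_n)$ converges to an unbounded proper metric space~$\XX$. \emph{All distances, diameters and balls in $G_n$ now refer to this rescaled metric.} The space $\XX$ is geodesic, and its isometry group acts transitively on it. In particular, its connected open subsets are arc-connected.

We need two classical theorems of Whyburn. A \emph{local cut point} of a space is a cut point of one of its connected open subsets.

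\begin{THM}[\cite{WhyburnLocal,WhyburnCyclic}]\label{thm:whyburn}
Let $O$ be a connected, locally connected and locally compact separable metric space.
\begin{enumerate}[label=\textup{(\roman*)}]
\item All but countably many local cut points of $O$ have arbitrarily small neighbourhoods with only two boundary points.
\item If $O$ has no cut point, then any two disjoint closed subsets of $O$, each with more than one point, are joined by two disjoint arcs in~$O$. Moreover, any two points of $O$ lie on a simple closed curve.
\end{enumerate}
\end{THM}

\begin{COR}\label{cor:line}
Either $\XX$ is isometric to~$\R$, or it has no local cut point.
\end{COR}

\begin{proof}
As $\XX$ is proper, geodesic, homogeneous and unbounded, it contains an isometric copy of~$\R$. If $\XX$ has a further point, then a shortest path from that point to the line yields three arcs that meet only in a common endpoint. This endpoint does not have arbitrarily small neighbourhoods with two boundary points. By homogeneity no point does. Also by homogeneity, either all points are local cut points or none are, and Theorem~\ref{thm:whyburn}(i) rules out the former.
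\end{proof}

\subsection{Statement and proof of the merging lemma}

A \emph{system} is a finite family of necklaces, each with at least eight beads. A set of its beads is \emph{$\delta$-separated} if any two of them that are not consecutive on a common necklace have distance greater than~$\delta$. A \emph{merge at} a vertex $v$ is the following operation. Take two distinct necklaces of the system, delete three consecutive beads from each, and add new beads that join the remainders into a single necklace. All deleted and all new beads must lie in $B(v,5)$.

\begin{LEM}[Merging lemma]\label{lem:merge}
Suppose that $\XX$ has no local cut point. For all $0<w\le1/10$ and $\delta>0$ there is a $\delta'\in(0,\delta]$ such that the following holds for all large~$n$. Consider a system in $G_n$ whose beads have diameter at most~$w$, and a vertex $v$ such that two distinct necklaces meet $B(v,4)$ and the beads meeting $B(v,6)$ are $\delta$-separated. Then there is a merge at $v$ in which every new bead has diameter at most $w$ and has distance greater than $\delta'$ from all beads not consecutive to it.
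\end{LEM}

\begin{proof}
Otherwise there is a sequence of counterexamples with $n\to\infty$ and $\delta'\to0$. Take their vertices $v$ as base points, converging to $o\in\XX$. At least a third of the beads meeting $B(v,6)$ have pairwise distances greater than~$\delta$, so the number of these beads is bounded. After passing to a subsequence we may assume that this number is constant, that it does not depend on $n$ which of them are consecutive or lie on a common necklace, and that each of them converges to a compact connected subset of~$\XX$. We call these limits beads as well. Any two of them that are not consecutive have distance at least~$\delta$.

Some path in the closed ball of radius $4$ around $o$ joins beads of distinct necklaces. A minimal subpath $P$ with this property joins a bead $A_0$ to a bead $A'_0$ of another necklace, and it meets beads only in its ends. Let $A_{-2},\dots,A_2$ and $A'_{-2},\dots,A'_2$ be the consecutive beads around these two. We are going to delete $A_i$ and $A'_i$ for $|i|\le1$. All other beads are \emph{retained}.

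For $|i|\le1$ let $U_i$ and $U'_i$ be the open $\varepsilon$-neighbourhoods of $A_i$ and~$A'_i$, where $0<\varepsilon<\min\{\delta/3,w\}$. The connected open set $U_{-1}\cup U_0\cup U_1$ meets $A_{-2}$ and $A_2$ but no other retained bead. So it contains an arc $\alpha$ from $A_{-2}$ to $A_2$ that has no inner point in a retained bead. Since $U_{-1}$ and $U_1$ are disjoint and each contains an end of~$\alpha$, this arc meets~$U_0$. Define $\alpha'$ in the same way for the second necklace; it is disjoint from~$\alpha$.

Let $O$ be the union of $U_0$, $U'_0$ and a small connected open neighbourhood of~$P$. Then $O$ is connected and open, avoids all retained beads, and has no cut point. The sets $\alpha\cap O$ and $\alpha'\cap O$ are closed in $O$ and have more than one point. By Theorem~\ref{thm:whyburn}(ii) they are joined by two disjoint arcs in~$O$, which we may shorten so that they meet $\alpha\cup\alpha'$ only in their ends. Extend these along $\alpha$ and~$\alpha'$ to two disjoint arcs from the ends of $\alpha$ to the ends of~$\alpha'$. The extended arcs have no inner point in a retained bead, and each of their four ends lies in exactly one.

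Cut these two arcs into subarcs of diameter less than~$w$. The subarcs close up the remainders of the two necklaces into one cyclic sequence, and each has positive distance from every subarc and every retained bead not consecutive to it. For large $n$ we can approximate the subarcs by paths in $G_n$ so that consecutive members of the sequence still intersect. All deleted and new beads lie in $B(v,5)$, so they are far from the beads that avoid $B(v,6)$. We have thus found a merge as required, for some $\delta'$ independent of~$n$. This is a contradiction.
\end{proof}

\section{Application of the merging lemma}\label{sec:slow}

Every merge costs us some separation. We shall therefore arrange that only boundedly many merges happen near any given vertex.

\begin{PROP}\label{prop:slow}
Let $G_n$ be finite connected vertex-transitive graphs and $\ell_n\to\infty$ such that $(G_n,\dist/\ell_n)$ converges to an unbounded proper metric space~$\XX$. Then there is a $\delta>0$ such that for all large~$n$, in the rescaled metric, $G_n$ has a $2$-dense $\delta$-separated necklace whose beads have diameter at most~$3$.
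\end{PROP}

\begin{proof}
Let $n$ be large, and let $Y$ be a maximal set of vertices of $G_n$ with pairwise distances greater than~$1$. Then $Y$ is $1$-dense, and any two of its points are linked by a sequence in $Y$ with steps of length at most~$3$. We distinguish the two cases of Corollary~\ref{cor:line}.

\medskip\noindent\textit{Case 1: $\XX$ is isometric to $\R$.}
Every ball of radius $100$ in $G_n$ has a \emph{chart}: a map to $\R$ that sends the centre of the ball to~$0$, changes distances by at most $0.01$, and has an image within $0.01$ of every point of $[-100,100]$. Within $[-50,50]$, successive images of points of $Y$ have distance between $0.99$ and~$2.1$. Join $y,y'\in Y$ by an edge if $\dist(y,y')\le3$ and no third point $z\in Y$ satisfies $\dist(y,z)+\dist(z,y')\le\dist(y,y')+1$. In every chart, the edges near $0$ join precisely the points with successive images. So we have defined a connected $2$-regular graph on~$Y$, that is, a cycle. It has at least four vertices since $\XX$ is unbounded.

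For each of its edges take a shortest path in $G_n$ as a bead. A chart maps such a path to within $0.02$ of the interval between the images of its ends. Hence the resulting necklace is $\frac12$-separated.

\medskip\noindent\textit{Case 2: $\XX$ has no local cut point.}
There is an integer~$c$, independent of~$n$, such that no ball of radius $20$ contains more than $c$ points of~$Y$. Colour $Y$ greedily with colours $1,\dots,c$ so that points of the same colour have distance greater than~$20$. Put $J=c2^c$ and $w=1/(10J)$.

By Theorem~\ref{thm:whyburn}(ii), an open ball of radius $w/3$ in $\XX$ contains a simple closed curve. Cutting it into eight arcs and approximating these in~$G_n$, we find for every $y\in Y$ a $\delta_0$-separated necklace in $B(y,w)$ with eight beads of diameter at most~$w$. Here $0<\delta_0<1/2$ is independent of $n$ and~$y$. These necklaces form our initial system. At any later time, \emph{the necklace of~$y$} is the one into which its initial necklace has been merged. For $1\le\iota\le J$ let $\delta_\iota$ be the number $\delta'$ that Lemma~\ref{lem:merge} provides for $w$ and $\delta_{\iota-1}$.

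We treat the points $y\in Y$ one by one, in increasing order of colour. As long as two points of $Y\cap B(y,3)$ have different necklaces, we perform a merge at~$y$. The $j$-th merge at a point of colour $h$ has \emph{index} $c(2^{h-1}-1)+j$, and a merge of index $\iota$ is taken from Lemma~\ref{lem:merge} with $\delta=\delta_{\iota-1}$. Let us check, by induction along this process, that all indices are at most~$J$ and that the lemma always applies.

First, there are at most $c2^{h-1}$ merges at a point $y$ of colour~$h$. To see this, consider the number of necklaces meeting $B(y,5)$. Initially it is at most~$c$. A merge at another point increases it by at most one, and only if that point lies in $B(y,10)$. This ball contains at most one point of each colour. So when we reach~$y$, the number is at most $c+c(2^{h-1}-1)=c2^{h-1}$. Every merge at $y$ decreases it, which proves our bound. It follows that all indices are at most~$J$, and that at most $J$ merges happen at the points of any ball of radius~$10$.

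Next, consider the distance from a point $z\in Y$ to its necklace. Initially it is at most~$w$. As long as it is at most~$1$, it can grow only by a merge at a point of $B(z,6)$, and then by at most~$3w$. So it never exceeds $w+3wJ<1$. Hence two distinct necklaces meet $B(y,4)$ whenever we wish to merge at~$y$.

Finally, just before a merge of index $\iota$ at~$y$, every bead meeting $B(y,6)$ is an initial one or was created by a merge of smaller index. This is because the other points with the colour of $y$ have distance greater than $20$ from it. So these beads are $\delta_{\iota-1}$-separated, as required.

At the end all points of $Y$ have the same necklace. It is $2$-dense and $\delta_J$-separated.
\end{proof}

It remains to combine our two constructions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the theorem fails for some $d\ge1$. Then for every $n$ there is a finite connected vertex-transitive graph $G_n$ without an $n$-dense $(d,n)$-injective cycle. Since a single vertex is a cycle, $G_n$ has diameter greater than~$n$.

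Put $s_n=\lfloor n^{1/8}\rfloor$. For large $n$ the graph $G_n$ does not grow fast at scale~$s_n$, as otherwise Proposition~\ref{prop:fast} and Lemma~\ref{lem:necklace} would give a $13s_n^7$-dense $(d,8s_n^7)$-injective cycle. By Lemma~\ref{lem:scale} there are $\ell_n\to\infty$ with $\ell_n\le n^{7/8}$ such that a subsequence of $(G_n,\dist/\ell_n)$ converges to a proper metric space. This space is unbounded because $n/\ell_n\to\infty$.

Now Proposition~\ref{prop:slow} and Lemma~\ref{lem:necklace} provide a $\delta>0$ such that, for all large $n$ in the subsequence, $G_n$ has a $5\ell_n$-dense $(\delta\ell_n,6\ell_n)$-injective cycle in its original metric. Eventually $\delta\ell_n\ge d$ and $6\ell_n\le n$, which contradicts the choice of~$G_n$.
\end{proof}

\end{document}
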